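# Theta divisors and Serre's conjecture II for $E_8$ over $C_2$ fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a transfer principle from algebraic groups to homogeneous forms. If an anisotropic, absolutely almost simple group is split by a separable extension of degree $n$, then the base field carries an anisotropic form of degree $n$ in $mn$ variables, where $m$ is read off the affine Dynkin diagram. For $E_8$ one has $m=9$. Over a $C_2$ field of any characteristic, we deduce that:

- every $E_8$-torsor split by a tower of separable extensions of degree at most $10$ is trivial, whatever the Galois groups involved;
- if a group of type $E_8$ is not split, then the Galois group of each of its maximal tori has one of four explicit simple groups as a composition factor.

These results are partial. Serre's conjecture II for $E_8$ remains open, even over $C_2$ fields.

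**MSC Classes:** 11E72, 11E76, 12G05, 14D20, 20G15.

## 1. Introduction

### Serre's conjecture II over $C_2$ fields

A field $K$ is $C_2$ if every form of degree $d$ over $K$ in more than $d^2$ variables has a nontrivial zero. Such fields form a basic test case for the following conjecture.

**Conjecture 1.1** (Serre's conjecture II). *Over a field of cohomological dimension at most $2$, all torsors under semisimple simply connected groups are trivial.*

The classical types were settled by Merkurjev and Suslin, by Bayer-Fluckiger and Parimala [BP], and by Berhuy, Frings and Tignol [BFT]. Work of Gille and of Chernousov covers the quasi-split groups without factors of type $E_8$, as well as the groups of types $D_4$, $E_6$ and $E_7$ whose Tits algebras have small index (see [Gi01], [Ch], [Gi19]). Over a $C_2$ field, period and index agree at the primes $2$ and $3$, so that the only type left is $E_8$ (see [CGP], [Gi19]).

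Izquierdo and Lucchini Arteche [ILA] reduced Conjecture 1.1 to characteristic $0$. They also proved a version of it for norm groups in Milnor K-theory, outside the types $E_6$ and $E_7$. In particular, an $E_8$-torsor over a field of cohomological dimension at most $2$ has a zero-cycle of degree $1$. The difficulty is to pass from zero-cycles to rational points, that is, to descend triviality along a finite extension.

Such a descent is known for cyclic extensions of degree $2$, $3$ or $5$, by Gille [Gi01], following work of Harder and Chernousov on number fields. It gives the $E_8$ case when the maximal abelian extension of $K$ has cohomological dimension at most $1$ [CGP]. Function fields of surfaces over algebraically closed fields were treated by de Jong, He and Starr [dJHS], with a geometric method specific to those fields.

The arguments for cyclic extensions produce a proper subgroup of maximal rank. Here we give a descent argument that looks for no such subgroup and does not depend on the Galois group of the extension.

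### A transfer principle from groups to forms

To each type we attach an integer $m$:

| Type | $A_r$ | $B_r$ $(r\ge3)$ | $C_r$ | $D_r$ $(r\ge4)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $m$ | $r+1$ | $r$ | $2$ | $r$ | $3$ | $4$ | $6$ | $8$ | $9$ |

A system of forms over $K$ is called *anisotropic* if its only common zero over $K$ is $0$.

**Theorem A** (From groups to forms, Theorem 3.3). *Let $K$ be any field and let $G$ be an anisotropic, absolutely almost simple, simply connected $K$-group. Assume that $G$ is split by a separable field extension of degree $n$.*

1. *There is an anisotropic form of degree $n$ in $mn$ variables over $K$.*
2. *If $G$ has type $E_8$, there is also an anisotropic system over $K$ in $16n$ variables, consisting of $n$ quadratic forms and one form of degree $n$.*

For $G=\mathrm{SL}_1(D)$ with $D$ a division algebra of degree $n$, the reduced norm is a form as in (1). Theorem A provides a substitute for it in every type.

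The form is the equation of a theta divisor. We modify the trivial $G$-torsor on $\mathbb P^1_K$ at a closed point of degree $n$ where $G$ splits, and we let the modification vary in a linear subspace or a quadric of the affine Grassmannian. The modified torsor becomes nontrivial along a hypersurface of degree $n$, which has no rational point if $G$ is anisotropic.

Modifications of torsors on the projective line at isotropic closed points occur in Gille's work on norm principles and in the work of Fedorov and Panin [FP]. The theta divisor of level one is due to Kumar, Narasimhan and Ramanathan [KNR] over $\mathbb C$, and to Faltings [Fa] in general. Producing isotropy from a diophantine hypothesis goes back to Springer's proof of Serre's conjecture I for perfect $C_1$ fields, which uses invariant polynomials on the Lie algebra.

### Applications to Serre's conjecture II

**Theorem B** (Descent for $E_8$, Theorem 4.2). *Let $K$ be a $C_2$ field and let $Z$ be a torsor under the split $K$-group of type $E_8$. Assume that there is a tower of separable extensions $K=K_0\subset K_1\subset\dots\subset K_s$ with $[K_i:K_{i-1}]\le 10$ for all $i$ and $Z(K_s)\neq\emptyset$. Then $Z(K)\neq\emptyset$.*

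The bound becomes $11$ if $K$ satisfies the $C_2$ condition for systems of unequal degrees. Theorem B restricts the maximal tori of a possible counterexample. By the Galois group of a torus we mean the Galois group of its minimal splitting field.

**Corollary** (Corollary 4.4). *Let $G$ be a non-split group of type $E_8$ over a $C_2$ field. Then the Galois group of every maximal torus of $G$ has a composition factor isomorphic to $\mathrm{PSU}_3(3)$, $\mathrm{PSU}_4(2)$, $\mathrm{Sp}_6(2)$ or $\Omega_8^+(2)$.*

These results fall short of Conjecture 1.1 for $C_2$ fields. A torus whose Galois group is the whole Weyl group would require descent along an extension of degree at least $120$. The forms of Theorem A have too few variables for that.

### Organization of the article

Section 2 contains a lemma on $C_2$ fields, followed by the facts we need on torsors over the projective line and on affine Grassmannians. Theorem A is proved in Section 3. Theorem B and its consequences are proved in Section 4.

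## 2. Preliminaries and notations

Throughout, $K^{\mathrm{sep}}$ is a separable closure of $K$. For a vector space $V$, the projective space $\mathbb P(V)$ parametrizes lines in $V$. Dynkin diagrams are numbered as in Bourbaki, and the affine node is $0$.

### 2.1. Systems of forms over $C_2$ fields

We use the theorem of Lang and Nagata [La], [Na]. If $K$ is $C_2$, then any $r$ forms of the same degree $d$ in more than $rd^2$ variables have a common nontrivial zero. Moreover, every algebraic extension of $K$ is $C_2$.

This theorem does not cover systems of unequal degrees, such as the one in Theorem A(2). The next lemma deals with them by substituting forms into one another, as Lang and Nagata do.

**Lemma 2.1.** *Let $K$ be a field and let $2\le n\le 10$. Assume that $K$ carries both:*

- *(a) an anisotropic form of degree $n$ in $9n$ variables;*
- *(b) an anisotropic system of $n$ quadratic forms and one form of degree $n$ in $16n$ variables.*

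*Then $K$ is not $C_2$.*

*Proof.* For $d\ge1$, let $\rho(d)$ be the infimum of $r/N$ over all anisotropic systems of $r$ forms of degree $d$ in $N\ge1$ variables. The form $x^d$ shows that $\rho(d)\le1$. Taking several copies of an anisotropic system in disjoint sets of variables gives an anisotropic system with the same ratio.

Take an anisotropic system of degree $d$ in $N$ variables, and replace its variables by $N$ copies of the form (a). The result is anisotropic, so
$$\rho(nd)\le \frac{\rho(d)}{9n}.\tag{1}$$

Now take anisotropic systems $\Phi$ and $\Psi$ of respective degrees $nd$ and $2d$. After replacing them by copies of themselves, we may assume that $\Phi$ has $nM$ variables and $\Psi$ has $M$ variables, for some $M$. Take $M$ copies of the system (b). Substitute their $nM$ quadratic forms into $\Phi$, and their $M$ forms of degree $n$ into $\Psi$. This gives an anisotropic system of degree $2nd$ in $16nM$ variables. Therefore
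$$\rho(2nd)\le\frac{n\,\rho(nd)+\rho(2d)}{16n}.\tag{2}$$

For integers $a,b\ge0$, set $c(a,b):=(2^an^b)^2\rho(2^an^b)$. We have $c(a,0)\le4^a$, and (1) gives $c(0,b)\le(n/9)^b$. For $a,b\ge1$, inequality (2) reads
$$c(a,b)\le\frac14\,c(a-1,b)+\frac n{16}\,c(a,b-1).\tag{3}$$
The functions $4^a(n/15)^b$ and $(4/7)^a(n/9)^b$ both satisfy (3) with equality, because $\frac1{16}+\frac{15}{16}=\frac7{16}+\frac9{16}=1$. Induction on $a+b$ then gives
$$c(a,b)\le4^a\Big(\frac n{15}\Big)^b+\Big(\frac47\Big)^a\Big(\frac n9\Big)^b.$$
Since $n\le10$, taking $b=4a$ yields
$$c(a,4a)\le\Big(\frac{64}{81}\Big)^a+\Big(\frac{40000}{45927}\Big)^a,$$
which is less than $1$ for large $a$. Hence there is an anisotropic system of $r$ forms of some degree $d$ in more than $rd^2$ variables. By the theorem of Lang and Nagata, $K$ is not $C_2$. ∎

### 2.2. Torsors over the projective line

We need the following classification, which holds over every field.

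**Theorem 2.2** (Gille [Gi02]; see also Anschütz [An]). *Let $G$ be a connected reductive group over a field $K$. Let $\mathcal E$ be a $G$-torsor over $\mathbb P^1_K$ whose fiber at $\infty$ is trivial. Then $\mathcal E$ is induced from the $\mathbb G_m$-torsor $\mathcal O(1)$ by a $K$-homomorphism $\lambda:\mathbb G_m\to G$. In particular, $\mathcal E$ is trivial if $G$ is anisotropic.*

**Lemma 2.3.** *Let $G$ be a semisimple $K$-group, $S$ a smooth $K$-variety, and $\mathcal E$ a $G$-torsor over $\mathbb P^1\times S$ that is trivial on $\{\infty\}\times S$. There is a closed subset $D\subset S$, locally the zero set of one function, with the following property. For every field extension $F/K$ and every $s\in S(F)$, the torsor $\mathcal E_s$ over $\mathbb P^1_F$ is trivial if and only if $s$ does not lie in $D$.*

*Proof.* Choose a closed embedding $G\subset\mathrm{SL}_N$, and let $\mathcal V$ be the vector bundle associated with $\mathcal E$. Let $s\in S(F)$, and let $\lambda$ be a cocharacter inducing $\mathcal E_s$ as in Theorem 2.2. Then $\mathcal V_s\cong\bigoplus_i\mathcal O(a_i)$, where the $a_i$ are the weights of $\lambda$, and $\sum a_i=0$.

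It follows that $\mathcal E_s$ is trivial if and only if all the $a_i$ vanish. This holds if and only if $R\Gamma(\mathbb P^1_F,\mathcal V_s(-1))=0$.

Locally on $S$, the cohomology of $\mathcal V(-1)$ along the fibers is computed, compatibly with base change, by a map between two free modules of finite rank. Their ranks agree, since $\chi(\mathcal V_s(-1))=0$. We take for $D$ the zero set of the determinant of this map. ∎

### 2.3. The affine Grassmannian

Let $H$ be a split, almost simple, simply connected group over a field $L$. Its affine Grassmannian $\mathrm{Gr}$ is an ind-projective ind-scheme over $L$. For an $L$-algebra $A$, the set $\mathrm{Gr}(A)$ classifies $H$-torsors over $A[[t]]$ with a trivialization over $A((t))$.

We write $o$ for the base point. It is fixed by the connected group scheme $L^+H:A\mapsto H(A[[t]])$, which acts by changing the trivialization.

By Beauville–Laszlo gluing [BL], $\mathrm{Gr}(A)$ also classifies $H$-torsors over $\mathbb P^1_A$ with a trivialization away from $t=0$. We call the torsor attached to $y\in\mathrm{Gr}(A)$ the *modification of the trivial torsor by $y$*.

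Let $J$ be a proper subset of the affine Dynkin diagram containing $0$. Let $Y_J\subset\mathrm{Gr}$ be the orbit of $o$ under the standard parahoric subgroup of type $J$. It is the flag variety of a split semisimple group with Dynkin diagram $J$, for the maximal parabolic subgroup attached to the node $0$ (see [PR, §8]). In particular, $Y_{\{0\}}\cong\mathbb P^1$ is the Schubert line of each $Y_J$.

We use two cases.

- **Linear case.** $J$ has type $A_{m-1}$ and $0$ is an end node. Then $Y_J=\mathbb P(V)$ with $\dim_LV=m$. Such a subset exists for each value of $m$ in the table of the introduction. For $E_8$, it is obtained by deleting the node $2$.
- **Quadric case.** $H$ has type $E_8$ and $J$ is obtained by deleting the node $1$. Then $J$ has type $D_8$, with $0$ at the end of the long arm. Hence $Y_J$ is a smooth split quadric in $\mathbb P(V)$ with $\dim_LV=16$.

In both cases $Y_{\{0\}}$ is a line in $\mathbb P(V)$. Over every extension of $L$, the Picard group of $Y_J$ is generated by $\mathcal O(1)$, and the global sections of $\mathcal O(1)$ are the linear forms on $V$.

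The last ingredient is the theta divisor.

**Theorem 2.4** (Faltings [Fa]; see also [KNR] and [Zh, §2.4]). *There is an effective Cartier divisor $\Theta$ on $\mathrm{Gr}$ such that:*

1. *its support is the complement of the big cell, that is, the set of points whose associated torsor over $\mathbb P^1$ is nontrivial;*
2. *$\mathcal O(\Theta)$ has degree $1$ on $Y_{\{0\}}$.*

## 3. A transfer principle from groups to forms

In this section, $G$ is an absolutely almost simple, simply connected $K$-group, and $L/K$ is a separable field extension of degree $n$ that splits $G$. We apply Section 2.3 to $H=G_L$. We fix $Y=Y_J\subset\mathbb P(V)$, in either the linear or the quadric case.

### 3.1. A family of torsors

Write $L=K(\alpha)$, and let $f\in K[z]$ be the minimal polynomial of $\alpha$. Let $A$ be a $K$-algebra. Since $f$ is separable, the substitution $z\mapsto\alpha+t$ identifies the $f$-adic completion of $A[z]$ with $(A\otimes_KL)[[t]]$.

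By Beauville–Laszlo gluing, a point of $\mathrm{Gr}(A\otimes_KL)$ therefore defines a $G$-torsor over $\mathbb P^1_A$, trivialized away from $\{f=0\}$. This is functorial in $A$. Setting
$$S:=R_{L/K}(Y),$$
we obtain a $G$-torsor $\mathcal E$ over $\mathbb P^1\times S$, which is trivial on $\{\infty\}\times S$. Let $D\subset S$ be the closed subset given by Lemma 2.3.

Let $\Sigma$ be the set of $K$-embeddings $L\to K^{\mathrm{sep}}$. We denote base change along $\sigma\in\Sigma$ by a subscript. Then
$$S_{K^{\mathrm{sep}}}=\prod_{\sigma\in\Sigma}Y_\sigma,\qquad V\otimes_KK^{\mathrm{sep}}=\bigoplus_{\sigma\in\Sigma}V_\sigma .$$
The fiber of $\mathcal E$ at $(y_\sigma)_\sigma$ is obtained by modifying the trivial torsor by $y_\sigma$ at $z=\sigma(\alpha)$, for each $\sigma$. These $n$ points of the line are distinct.

The point $(o,\dots,o)$ does not lie in $D$. So the preimage of $D$ in the smooth irreducible variety $\prod_\sigma Y_\sigma$, with its reduced structure, is an effective Cartier divisor. We denote it by $\Delta$. It is stable under $\mathrm{Gal}(K^{\mathrm{sep}}/K)$.

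### 3.2. The degree of the divisor

**Proposition 3.1.** *The divisor $\Delta$ has class $\mathcal O(1,\dots,1)$.*

*Proof.* The Picard group of $\prod_\sigma Y_\sigma$ is free on the classes $\mathcal O(1)$ of the factors. Fix $\sigma$, and let $\Omega$ be the function field of $\prod_{\tau\ne\sigma}Y_\tau$, with generic point $\eta$. We must show that the generic fiber $\Delta_\Omega\subset Y_{\sigma,\Omega}$ has class $\mathcal O(1)$. Note that $\Delta_\Omega$ is reduced, since its local rings are local rings of $\Delta$.

Let $\mathcal F$ be the fiber of $\mathcal E$ at $(o,\eta)$. It is a torsor over $\mathbb P^1_\Omega$ that has been modified only at the points $\tau(\alpha)$ with $\tau\neq\sigma$. The point $(o,\eta)$ specializes to $(o,\dots,o)$, so it does not lie in $\Delta$. By Lemma 2.3, the torsor $\mathcal F$ is trivial over $\Omega$.

Choose a global trivialization of $\mathcal F$. On the formal disc at $\sigma(\alpha)$, it differs from the tautological trivialization by an element $g\in G(\Omega[[t]])$.

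Let $y$ be a point of $Y_\sigma$ with values in an extension of $\Omega$. The fiber of $\mathcal E$ at $(y,\eta)$ is the modification of $\mathcal F$ by $y$ at $\sigma(\alpha)$, with respect to the tautological trivialization. In the global trivialization, it becomes the modification of the trivial torsor by $g\cdot y$ at that single point. Consider the morphism
$$\iota_g:Y_{\sigma,\Omega}\longrightarrow\mathrm{Gr}_{\sigma,\Omega},\qquad y\longmapsto g\cdot y .$$
By Theorem 2.4(1), the support of $\Delta_\Omega$ is $\iota_g^{-1}(\Theta)$.

Since $g\cdot o=o$ does not lie in $\Theta$, the pullback $\iota_g^*\Theta$ is an effective Cartier divisor. The group $L^+H$ acts on the Schubert variety generated by $Y$ through a smooth connected quotient of finite type. Hence the degree of $\mathcal O(\Theta)$ on the curve $g\cdot Y_{\{0\}}$ does not depend on $g$. By Theorem 2.4(2), this degree is $1$, so $\iota_g^*\Theta$ has class $\mathcal O(1)$.

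Every prime divisor of $Y_{\sigma,\Omega}$ has class $\mathcal O(e)$ with $e\ge1$. Thus $\iota_g^*\Theta$ is a prime divisor. It has the same support as the reduced divisor $\Delta_\Omega$, so the two are equal. ∎

**Corollary 3.2.** *There is a form $\theta$ of degree $n$ on the $K$-vector space underlying $V$ with the following property. Let $v\in V$ be nonzero, with $[v]\in Y(L)=S(K)$. Then $\theta(v)=0$ if and only if the torsor $\mathcal E_{[v]}$ over $\mathbb P^1_K$ is nontrivial.*

*Proof.* By Proposition 3.1 and the Künneth formula, $\Delta$ is the divisor of an element of $\bigotimes_\sigma V_\sigma^*$, unique up to a scalar. We view this multilinear form as a form of degree $n$ on $\bigoplus_\sigma V_\sigma=V\otimes_KK^{\mathrm{sep}}$.

The line it spans is Galois-stable, because $\Delta$ is. By Hilbert's Theorem 90, this line contains a nonzero form $\theta$ defined over $K$.

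If $v\in V$ is nonzero, all its components $v_\sigma\in V_\sigma$ are nonzero, since $L$ is a field. The point $[v]\in S(K)$ corresponds to $([v_\sigma])_\sigma$. So $\theta(v)=0$ if and only if $[v]$ lies in $D$, and we conclude by Lemma 2.3. ∎

### 3.3. Proof of Theorem A

**Theorem 3.3.** *Assume that $G$ is anisotropic. Then $K$ carries an anisotropic form of degree $n$ in $mn$ variables. If $G$ has type $E_8$, then $K$ also carries an anisotropic system of $n$ quadratic forms and one form of degree $n$ in $16n$ variables.*

*Proof.* By Theorem 2.2, the torsor $\mathcal E_s$ is trivial for every $s\in S(K)$. By Corollary 3.2, we thus have $\theta(v)\neq0$ for every nonzero $v\in V$ with $[v]\in Y(L)$.

In the linear case, $Y=\mathbb P(V)$ and $\dim_KV=mn$. Hence $\theta$ is an anisotropic form of degree $n$ in $mn$ variables.

In the quadric case, $\dim_KV=16n$, and $Y$ is defined by an $L$-quadratic form $q:V\to L$. The coordinates of $q$ in a $K$-basis of $L$ are $n$ quadratic forms $q_1,\dots,q_n$ over $K$. The system $(q_1,\dots,q_n,\theta)$ is anisotropic. ∎

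**Remark 3.4.** The level-one statement in Theorem 2.4 is essential. For $E_8$, the determinant of Lemma 2.3 taken in the adjoint representation has multidegree $(60,\dots,60)$. On its own it would only give a form of degree $60n$, to which the $C_2$ condition never applies.

## 4. Applications

In this section, $G_0$ is the split group of type $E_8$.

### 4.1. Descent for $E_8$-torsors

We first recall why isotropy is enough.

**Lemma 4.1.** *Let $K$ be a $C_2$ field and let $Z$ be a $G_0$-torsor over $K$. If the twisted group $G={}^ZG_0$ is isotropic, then $Z$ is trivial.*

*Proof.* Since $G$ has a proper parabolic $K$-subgroup, there is a proper standard parabolic subgroup $P\subset G_0$ such that $Z/P$ has a $K$-point. So the class of $Z$ comes from $H^1(K,P)=H^1(K,M)$, where $M$ is the standard Levi subgroup of $P$.

Let $M'$ be the derived group of $M$. The quotient $M/M'$ is a split torus, so the class of $Z$ comes from $H^1(K,M')$. The group $M'$ is split, semisimple and simply connected, and it has no factor of type $E_8$.

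Every finite extension of $K$ is $C_2$, so reduced norms of central simple algebras are surjective over it. By the theorem of Suslin and its extension by Gille [Gi00, Thm. 7], the field $K$ has separable cohomological dimension at most $2$. Over such a field, torsors under quasi-split simply connected groups without factors of type $E_8$ are trivial [Gi19, Thm. 6.0.1]. Hence $H^1(K,M')=1$. ∎

**Theorem 4.2.** *Let $K$ be a $C_2$ field. Let $K=K_0\subset\dots\subset K_s$ be a tower of separable extensions, each of degree at most $10$. Then the map $H^1(K,G_0)\to H^1(K_s,G_0)$ has trivial kernel.*

*Proof.* All the $K_i$ are $C_2$. By descending induction along the tower, it suffices to treat a single separable extension $L/K$ of degree $n$, with $2\le n\le10$.

Let $Z$ be a nontrivial $G_0$-torsor with $Z(L)\ne\emptyset$. The group $G={}^ZG_0$ is split by $L$, and it is anisotropic by Lemma 4.1. By Theorem 3.3, the field $K$ satisfies hypotheses (a) and (b) of Lemma 2.1. So $K$ is not $C_2$, a contradiction. ∎

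**Remark 4.3.** For $n\le8$, the linear case alone suffices, because $9n>n^2$.

Suppose that $K$ satisfies the stronger condition that forms of degrees $d_1,\dots,d_r$ in more than $\sum d_i^2$ variables always have a common nontrivial zero. The quadric case of Theorem 3.3 then gives $16n\le4n+n^2$, that is, $n\ge12$. For such fields, Theorem 4.2 holds with $11$ in place of $10$.

### 4.2. Maximal tori and a criterion on the field

**Corollary 4.4.** *Let $G$ be a group of type $E_8$ over a $C_2$ field $K$. Let $T\subset G$ be a maximal torus, with Galois group $\Gamma$. If no composition factor of $\Gamma$ is isomorphic to $\mathrm{PSU}_3(3)$, $\mathrm{PSU}_4(2)$, $\mathrm{Sp}_6(2)$ or $\Omega_8^+(2)$, then $G$ is split.*

*Proof.* The group $\Gamma$ embeds in the Weyl group $W(E_8)=2.\Omega_8^+(2).2$. Its abelian composition factors therefore have order at most $7$. By [Atlas], the nonabelian composition factors of the maximal subgroups of the four groups in the statement are as follows.

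| Group | Factors of its maximal subgroups |
|---|---|
| $\Omega_8^+(2)$ | $\mathrm{Sp}_6(2),\ \mathrm{PSU}_4(2),\ \mathfrak A_9,\ \mathfrak A_8,\ \mathfrak A_5$ |
| $\mathrm{Sp}_6(2)$ | $\mathrm{PSU}_4(2),\ \mathrm{PSU}_3(3),\ \mathfrak A_8,\ \mathfrak A_6,\ \mathrm{PSL}_2(8),\ \mathrm{PSL}_2(7)$ |
| $\mathrm{PSU}_4(2)$ | $\mathfrak A_6,\ \mathfrak A_5$ |
| $\mathrm{PSU}_3(3)$ | $\mathrm{PSL}_2(7)$ |

Apart from the four groups themselves, every group in this table embeds in $\mathfrak S_9$. So every composition factor of $\Gamma$ is a subquotient of $\mathfrak S_9$.

A subgroup of $\mathfrak S_9$ has a chain of subgroups down to $1$ with successive indices at most $9$, obtained by fixing one point at a time. This property passes to quotients and to extensions, so $\Gamma$ has such a chain.

The splitting field of $T$ is thus a tower of separable extensions of degree at most $9$, and it splits $G$. Since $\mathrm{Aut}(G_0)=G_0$, Theorem 4.2 shows that $G$ is split. ∎

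Finally, we obtain a counterpart for $C_2$ fields of the criterion of [CGP] recalled in the introduction. It allows nonsolvable extensions.

**Corollary 4.5.** *Let $K$ be a perfect $C_2$ field. Let $K'\subset K^{\mathrm{sep}}$ be the union of all finite towers over $K$ whose steps have degree at most $10$. If $\mathrm{cd}(K')\le1$, then every $K$-group of type $E_8$ is split, and all its torsors are trivial.*

*Proof.* The compositum of two such towers is again such a tower, so $K'$ is a field and the union is filtered. By Steinberg's theorem [St], every $G_0$-torsor over $K$ has a $K'$-point. It therefore has a point over one of the towers, and it is trivial by Theorem 4.2. Hence $H^1(K,G_0)=1$. Both assertions follow, since $\mathrm{Aut}(G_0)=G_0$. ∎
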